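\documentclass{amsart}

\title[Dense Entire Curves]{Dense Entire Curves for Generic Volume
Preserving Automorphisms of $\mathbb{C}^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aut}{\mathrm{Aut}_1}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\begin{abstract}
We show that for a generic volume preserving automorphism of $\CC^k$,
every entire curve whose points have bounded forward orbits is dense,
together with all its jets. No periodicity, hyperbolicity or contraction
is assumed. Density was previously known for stable manifolds of periodic
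points. In $\CC^2$ we also treat unbounded orbits: an entire curve that is
not dense must contain both a point with bounded orbit and a point with
dense orbit.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge 2$, and for an automorphism $f$ of $\CC^k$ let $K_f$ be the set
of points whose forward orbits are bounded. This set often contains
\emph{entire curves}, that is, images of nonconstant holomorphic maps
$\CC\to\CC^k$. We ask how these curves lie in $\CC^k$ when $f$ is a generic
\emph{volume preserving} automorphism, meaning one with Jacobian
determinant $1$.

The basic examples come from stable manifolds. These are biholomorphic to
complex Euclidean spaces at hyperbolic periodic points \cite{rr}, at almost
every point for an invariant probability measure with compact support
\cite{jv}, and at every point of a compact hyperbolic set \cite{bv}.

For a polynomial H\'enon map of $\CC^2$, Bedford and Smillie \cite{bs}
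proved that the stable manifold of a saddle point is dense in
$\partial K_f$. The rigidity of the Green current implies more: the closure
of any entire curve in $K_f$ contains $\partial K_f$, see Dinh and Sibony
\cite{ds}.

A generic volume preserving automorphism is transcendental, and these
methods are not available. Forn\ae ss and Sibony \cite{fs} showed that
$K_f$ generically has empty interior. Peters, Vivas and Wold \cite{pvw}
proved that generically \emph{some} hyperbolic fixed point has a dense
stable manifold; see also \cite{al1}. The strongest result known to us is
due to Arosio and L\'arusson \cite{al2}. They show, on any Stein manifold of
dimension at least two with the volume density property, that generically
each periodic point is a saddle whose transverse homoclinic points are
dense. Its stable manifold is therefore dense as well.

These arguments follow one periodic point at a time, so they reach only
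countably many manifolds. This leaves the following questions about a
generic map:

\noindent (a) Are strong stable manifolds, and stable manifolds of
non-periodic bounded orbits, also dense?

\noindent (b) Is every entire curve in $K_f$ dense, whether or not $f$
contracts it?

\noindent (c) What happens for stable manifolds of unbounded orbits?

We answer (b), and with it (a), in all dimensions.

\begin{theorem}\label{main}
The volume preserving automorphisms of $\CC^k$ contain a dense
$G_\delta$-set $\V$ such that each $f\in\V$ has a hyperbolic fixed point,
and every entire curve $\Phi:\CC\to K_f$ is dense in $\CC^k$. Moreover,
every finite jet of a holomorphic germ $(\CC,0)\to\CC^k$ is a limit of jets
of germs $\Phi\circ\sigma$, where $\sigma:(\CC,0)\to\CC$ is holomorphic.
\end{theorem}

This contains the theorem of \cite{pvw}. In dimension two we can also
answer (c). There, for a generic map, an \emph{arbitrary} entire curve is
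dense unless it contains both a point with bounded orbit and a point with
dense orbit (Theorem \ref{plane}).

As in \cite{fs,pvw,al2}, our perturbations reconnect orbits outside a large
compact set. The difference is that one perturbation has to handle a whole
compact family of curves. A rescaling argument in the spirit of Zalcman
\cite{za} and Brody \cite{br} then reduces arbitrary curves to such
families.

Section 2 contains notation and two approximation results. Theorem
\ref{main} is proved in Section 3, and Section 4 deals with $\CC^2$.

\section{Gluing and Isolation}

We write $\Aut(\CC^k)$ for the group of volume preserving automorphisms,
with the compact-open topology. It is a Baire space, and inversion is a
homeomorphism of it. We use the maximum norm $\|\cdot\|$, and put
$\Delta_R=\{\|z\|\le R\}$, $D_r=\{\zeta\in\CC\mid|\zeta|<r\}$ and $D=D_1$.
The following known results will be used.

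\begin{itemize}
\item[(F1)] Compositions of shears $z\mapsto z+p(\ell(z))v$ are dense in
$\Aut(\CC^k)$ \cite{an}. Here $\ell\ne0$ is a linear form, $v\ne0$,
$\ell(v)=0$, and $p$ is a polynomial in one variable. (One variable
suffices because powers of linear forms span the polynomials.)

\item[(F2)] Let $\Omega\subset\CC^k$ be a pseudoconvex open set with
$H^{k-1}(\Omega,\CC)=0$. Let $F_t:\Omega\to\CC^k$, $0\le t\le1$, be a
smooth isotopy of holomorphic injections with Jacobian $1$, such that $F_0$
is the inclusion and each $F_t(\Omega)$ is Runge. Then $F_1$ is a locally
uniform limit of elements of $\Aut(\CC^k)$ \cite{fr}.

\item[(F3)] If $A$ is compact and polynomially convex and $x,y\notin A$,
then there are $\phi\in\Aut(\CC^k)$ with $\phi(x)=y$ that are arbitrarily
close to the identity on $A$ \cite{fo,va}.

\item[(F4)] For generic $f\in\Aut(\CC^k)$ the $F_\sigma$-set $K_f$ has
empty interior \cite[Theorem 3.1]{fs}. Hence for generic $f$ the complement
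of $K_f\cup K_{f^{-1}}$ is dense.
\end{itemize}

Call a finite family of nonempty compact sets \emph{separated} if it can be
listed as $A_0,\dots,A_N$ so that there are real linear functions
$\lambda_i$ with
$$
\min_{A_i}\lambda_i>\max_{A_j}\lambda_i\qquad\text{for } j<i.
$$
This property passes to convex hulls and to small neighborhoods. A compact
convex set and finitely many distinct points outside it form a separated
family, as one sees by removing extreme points one at a time.

\begin{lemma}\label{glue}
Let $\alpha_0,\dots,\alpha_N\in\Aut(\CC^k)$, and suppose that the families
$\{A_i\}$ and $\{\alpha_i(A_i)\}$ are both separated. Then some sequence in
$\Aut(\CC^k)$ converges to $\alpha_i$ uniformly on a neighborhood of $A_i$,
for every $i$.
\end{lemma}

\begin{proof}
By Kallin's lemma \cite{ka}, two polynomially convex compact sets with
disjoint convex hulls have polynomially convex union. So the union of a
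separated family of polynomially convex sets is polynomially convex. Thus
(F2) applies to an isotopy that moves each of finitely many bounded convex
domains by a path in $\Aut(\CC^k)$, provided that the closures of the
images stay separated.

Choose bounded convex neighborhoods $\Omega_i$ of the $A_i$ whose closures
are separated by the $\lambda_i$. Choose vectors $u_i$ with
$\lambda_i(u_i)>\lambda_i(u_j)$ for $j<i$. Then the sets
$\overline\Omega_i+tu_i$ are separated for all $t\ge0$. Choose $\Omega_i'$
and $u_i'$ in the same way for the family $\{\alpha_i(A_i)\}$.

Join $u_i$ to $u_i'$ by smooth paths $u_i(t)$ that are pairwise distinct at
each time. Join the identity to $\alpha_i$ by a smooth path $\alpha_{i,t}$
in $\Aut(\CC^k)$. (This is clear for affine maps, and for $\alpha$ tangent
to the identity at $0$ one uses $\alpha(tz)/t$.) If $T$ is large, the sets
$\alpha_{i,t}(\overline\Omega_i)+Tu_i(t)$ are separated for all
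$t\in[0,1]$. So we can approximate each of the three piecewise maps
$$
z\mapsto z+Tu_i,\qquad z\mapsto\alpha_i(z-Tu_i)+Tu_i',\qquad
z\mapsto z-Tu_i',
$$
defined on the sets $\Omega_i$, $\Omega_i+Tu_i$ and $\Omega_i'+Tu_i'$
respectively. Their composition is $\alpha_i$ near $A_i$.
\end{proof}

We call $R\in\NN$ \emph{isolating} for $f$ if there is an $L\in\NN$ such
that
\begin{equation}\label{iso}
\|f^n(z)\|\le R\ \text{ for }|n|\le L\quad\Longrightarrow\quad\|z\|<R-1.
\end{equation}
This condition is open in $f$, and it is the same for $f$ and $f^{-1}$.

\begin{proposition}\label{isolation}
The maps with arbitrarily large isolating radii form a dense
$G_\delta$-subset of $\Aut(\CC^k)$.
\end{proposition}

\begin{proof}
If $K_g\cap K_{g^{-1}}$ is bounded, then by compactness every large $R$ is
isolating for $g$. It is enough to show that such maps $g$ are dense.

By (F1) we may start with $s_m\circ\dots\circ s_1$, where
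$s_j(z)=z+p_j(\ell_j(z))v_j$, and we read the indices modulo $m$. We are
free to insert shears with $p_j=0$. So we may assume that $\ell_j(z)=z_j$
for $1\le j\le k$, and that $v_j$ is the basis vector $e_{j+1}$ for
$1\le j<k$. We may also assume that $\ell_{j+1}(v_j)\ne0$ for all $j$.
Where this fails, insert a shear whose vector $v$ lies outside
$\ker\ell_{j+1}$, and whose form satisfies $\ell(v)=0\ne\ell(v_j)$. Finally
perturb the $p_j$ so that all have degree at least two. Let $g$ be the
resulting composition.

A point $x_1\in K_g\cap K_{g^{-1}}$ gives a bounded sequence
$x_{j+1}=s_j(x_j)$, $j\in\ZZ$. Put $M=\max(1,\sup\|x_j\|)$, and let $C$
stand for constants depending only on the shears. Since
$|p_j(\ell_j(x_j))|\le CM$, we have
$$
|\ell_j(x_j)|\le C\sqrt M\qquad\text{for all }j.
$$
For $1\le i\le k$ the $i$-th coordinate of $x_k$ equals $\ell_i(x_i)$. Thus
$\|x_j\|\le C\sqrt M$ for $j=k$, and likewise for all $j\equiv k$ modulo
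$m$. Writing $x_{j+1}=x_j+t_jv_j$ and applying $\ell_{j+1}$, we get
$|t_j|\le C(\|x_j\|+\sqrt M)$. In at most $m$ steps this gives
$\|x_j\|\le C\sqrt M$ for every $j$. Hence $M\le C$.
\end{proof}

\section{Dense Entire Curves}

In this section a \emph{saddle} is a hyperbolic fixed point $p$ whose
unstable manifold $W^u(p)$ has dimension one. A holomorphic curve $\Phi$
\emph{crosses} the stable manifold $W^s(p)$ at the parameter $a$ if
$\Phi(a)\in W^s(p)$ and $\Phi'(a)$ is not tangent to $W^s(p)$. We use the
same word for other hypersurfaces. Saddles and their local invariant
manifolds depend continuously on the restriction of the map to a
neighborhood of $p$, so crossings persist under perturbation.

We need the inclination lemma (see \cite[Section 6.2]{kh}) in the following
form. Suppose that holomorphic curves $\Psi_\nu$ converge to a curve that
crosses $W^s(p)$, that $t_\nu\to\infty$, and that $\gamma$ is a holomorphic
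germ in $W^u(p)$. Then
$f^{t_\nu}\circ\Psi_\nu\circ\sigma_\nu\to\gamma$ for suitable holomorphic
functions $\sigma_\nu$ on a fixed neighborhood of $0$.

Give $J=\CC[[t]]^k$ the topology of coefficientwise convergence, and
identify holomorphic germs $(\CC,0)\to\CC^k$ with their Taylor series. We
say that $\Phi$ \emph{has a jet in} $U\subset J$ at $a$ if
$\Phi\circ\sigma\in U$ for some germ $\sigma$ with $\sigma(0)=a$.

For $R\in\NN$ let $\F_R(f)$ be the set of holomorphic maps
$\Psi:\CC\to\CC^k$ such that
$$
\|\Psi'(0)\|\ge1/R,\qquad
\|f^{-n}(\Psi(\zeta))\|\le R\ \text{ whenever } n>R(1+|\zeta|).
$$
If $f_\nu\to f$ and $\Psi_\nu\in\F_R(f_\nu)$, then by Montel's theorem a
subsequence converges to an element of $\F_R(f)$. In particular $\F_R(f)$
is compact.

\begin{proposition}\label{cross}
Let $R\in\NN$ and let $U\subset J$ be open and nonempty. Let $\OO(R,U)$ be
the set of $f\in\Aut(\CC^k)$ having a saddle $p$ such that:

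(a) every $\Psi\in\F_R(f)$ crosses $W^s(p)$,

(b) some germ $\gamma\in U$ lies in $W^u(p)$ and crosses $W^s(p)$ at $0$.

\noindent Then $\OO(R,U)$ is open and dense.
\end{proposition}

\begin{proof}
Openness follows from the remarks above. To prove density, note that Lemma
\ref{glue} lets us approximate any map on a polydisc while creating a
saddle far away. So it suffices to approximate a map $f$ that has a saddle
$p$ and is generic in the sense of (F4).

Choose a germ $\gamma$ and an $r\ge1$ such that $\gamma'(0)\ne0$, the point
$x=\gamma(0)$ lies outside $K_f\cup K_{f^{-1}}$, and $U$ contains all germs
with the same $r$-jet as $\gamma$. Let $Q=\Delta_S$ be any polydisc whose
interior contains $p$, $x$ and the sets $f^i(\Delta_R)$, $0\le i\le2R$. We
will approximate $f$ on $Q$.

\emph{Step 1: points outside $Q$.} Let $x^-=f^{-a}(x)$ and $x^+=f^b(x)$ be
the first backward and forward iterates of $x$ outside $Q$. The manifold
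$W^s(p)$ is biholomorphic to $\CC^{k-1}$ \cite{rr}, so it has a relatively
compact open subset that is not contained in $Q$. Take the last forward
image of this subset that is not contained in $Q$, and remove $Q$ from it.
We get a nonempty open subset $W$ of $W^s(p)$ with
$$
W\cap Q=\emptyset,\qquad f^n(W)\subset Q\ \text{ for } n\ge1.
$$
Similarly there is a point $u\in W^u(p)\setminus Q$ with $f^{-n}(u)\in Q$
for $n\ge1$. By the choice of $x$ we have $u\ne x^+$ and $x^-\notin W$.

\emph{Step 2: catching the curves.} Choose $M$ so that $f(Q)$ lies in the
interior of $\Delta_M$. For $1\le i\le k$ and $|c|>S$ put
$$
H(i,c)=\{z\mid\ |z_l|\le S\text{ for }l<i,\ \ z_i=c,\ \
|z_l|\le M\text{ for }l>i\}.
$$
We allow only values $c$ that are not coordinates of $u$ or of $x^+$.

Let $\Psi\in\F_R(f)$. For all $n\le0$ the point $f^n\Psi(0)$ is interior to
$Q$. Choose $\rho$ with $\Psi(D_\rho)\not\subset Q$, and let $m\le0$ be the
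least integer with $f^m\Psi(D_\rho)\not\subset Q$. It exists by the
definition of $\F_R(f)$. By the maximum principle, $f^n\Psi(D_\rho)$ lies
in the interior of $Q$ for $n<m$. Let $i$ be the first index for which the
$i$-th coordinate of $f^m\Psi$ exceeds $S$ in modulus somewhere on
$D_\rho$. This coordinate is nonconstant, the earlier ones have modulus
less than $S$, and $f^m\Psi(D_\rho)\subset f(Q)$. Hence $f^m\Psi|_{D_\rho}$
crosses the relative interior of some $H(i,c)$.

The same $m$ and $H(i,c)$ work for nearby elements of $\F_R(f)$. By
compactness there are finitely many distinct sets $H_1,\dots,H_N$ of this
form such that the following holds whenever each $A_j$ is a holomorphic
graph over $H_j$ that is sufficiently $C^1$-close to $H_j$:

\begin{itemize}
\item[$(*)$] For every $\Psi\in\F_R(f)$ there are $m,j,\zeta$ such that
$f^m\Psi$ crosses the relative interior of $A_j$ at $\zeta$, and
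$f^n\Psi(\zeta)\in Q$ for all $n<m$.
\end{itemize}

The family $Q,\{u\},\{x^+\},H_1,\dots,H_N$ is separated. Indeed, each
member other than $Q$ has a first coordinate $z_i$ of modulus greater than
$S$, and this coordinate takes a single value $c$ on it. Among the members
with least $i$ choose one with largest $|c|$. The function
$\mathrm{Re}(\bar cz_i)$ separates it from the others. The only exception
is that $u$ and $x^+$ may share $i$ and $c$, and then a small tilt of the
function separates one of them. Remove this member and repeat.

\emph{Step 3: the perturbation.} Pick distinct points $y_0,\dots,y_N\in W$.
For $j\ge1$ choose volume preserving affine coordinates $(z',z'')\in
\CC^{k-1}\times\CC$ in which $H_j\subset\{z''=0\}$. Choose such coordinates
$(w',w'')$ centered at $y_j$ in which $W$ is locally a graph
$w''=h(w')=O(\|w'\|^2)$. Define $\alpha_j\in\Aut(\CC^k)$ by $w'=tz'$,
$w''=t^{1-k}z''$, and let $A_j$ be the graph $z''=t^{k-1}h(tz')$ over
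$H_j$. Then $\alpha_j(A_j)\subset W$. As $t\to0$, the set $A_j$ tends to
$H_j$ in the $C^1$ sense and $\alpha_j(A_j)$ shrinks to $y_j$. Fix $t>0$ so
small that $(*)$ holds and both families
$$
Q,\{u\},\{x^+\},A_1,\dots,A_N\qquad\text{and}\qquad
Q,\{x^-\},\{y_0\},\alpha_1(A_1),\dots,\alpha_N(A_N)
$$
are separated.

A smooth germ of a curve is a graph over its tangent line, so polynomial
shears straighten it to order $r$. Hence there are $\alpha\in\Aut(\CC^k)$
and a parametrization $\eta$ of $W^u(p)$ near $u$ such that
$f^a\circ\alpha\circ\eta$ has the same $r$-jet as $\gamma$. We rename this
germ $\gamma$. Choose an affine $\beta\in\Aut(\CC^k)$ with
$\beta(x^+)=y_0$ such that $\beta\circ f^b\circ\gamma$ crosses $W$ at $0$.

Lemma \ref{glue} gives $\phi_\nu\in\Aut(\CC^k)$ converging to the identity
near $Q$, to $\alpha$ near $u$, to $\beta$ near $x^+$, and to $\alpha_j$
near $A_j$. Put $g_\nu=f\circ\phi_\nu$. Then $g_\nu\to f$ near $Q$, and
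$g_\nu$ has a saddle $p_\nu\to p$.

\emph{Step 4: verification.} Follow the local unstable manifold of $p$
forward under the limit of the $g_\nu$. A piece of it stays in $Q$ until it
reaches $u$, later passes through $x$ as the germ $\gamma$, and then
reaches $x^+$. Next it crosses $W^s(p)$ at $f(y_0)$, whose orbit stays in
$Q$. So after finitely many steps it crosses the local stable manifold.
Thus (b) holds for $g_\nu$ when $\nu$ is large.

Suppose that (a) fails along a subsequence, for curves
$\Psi_\nu\in\F_R(g_\nu)$. Passing to a further subsequence, for each $n>R$
the maps $g_\nu^{-n}\Psi_\nu$ converge on $D_{n/R-1}$ to a map $\psi_n$
into $\Delta_R$, and $f\circ\psi_{n+1}=\psi_n$. So the maps $f^n\psi_n$ are
restrictions of one entire map $\Psi$. Taking $n=2R$ and using the choice
of $Q$, we see that $\Psi_\nu\to\Psi$ on $D$. Hence $\Psi\in\F_R(f)$.

Take $m,j,\zeta$ from $(*)$. Starting from $\psi_n$ with $n$ large and
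iterating inside $Q$, we get $g_\nu^m\Psi_\nu\to f^m\Psi$ near $\zeta$.
Therefore
$$
g_\nu^{m+1}\Psi_\nu\to f\circ\alpha_j\circ f^m\Psi\qquad\text{near }\zeta.
$$
The limit crosses $W^s(p)$ at a point of $f(W)$, whose orbit stays in $Q$.
So $\Psi_\nu$ crosses the stable manifold of $p_\nu$ for large $\nu$, a
contradiction.
\end{proof}

Let $\V$ be the set of maps $f$ with arbitrarily large isolating radii such
that $f$ and $f^{-1}$ belong to every $\OO(R,U)$. It is enough to let $U$
run through a countable basis of $J$. So $\V$ is a dense $G_\delta$-set,
and it is invariant under inversion.

The next lemma applies to an arbitrary holomorphic disc on which the time
of first exit from an isolating polydisc varies quickly.

\begin{lemma}\label{rescale}
Let $f\in\V$, let $R,L$ satisfy \eqref{iso}, and let $U\subset J$ be open
and nonempty. Then there are $\delta>0$ and $N\ge L$ with the following
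property. Let $G$ be holomorphic near $\overline D$, with $\|f^jG\|<R-1$ on
$\overline D$ for $0\le j\le L$. Put
$$
E_n=\{\zeta\in D\mid\|f^jG(\zeta)\|\le R\text{ for }0\le j\le n\},
$$
and let $d_n\in[0,\infty]$ be the Poincar\'e distance between $E_{n+L}$ and
$D\setminus E_n$. If $d_n<\delta$ and $m\ge n+N$, then there is a parameter
in $D$ at which $f^mG$ has a jet in $U$ and crosses the stable manifold of
a saddle.
\end{lemma}

\begin{proof}
We use the metric $|d\zeta|/(1-|\zeta|^2)$. By \eqref{iso} and the
assumption on $G$,
\begin{equation}\label{gap}
\|f^jG(\zeta)\|<R-1\qquad\text{for }\zeta\in E_{n+L},\ 0\le j\le n.
\end{equation}
By uniform continuity it follows that $d_n>0$.

Suppose the lemma is false. Then there are $G_\nu$ and $n_\nu$ with
$d_{n_\nu}<1/\nu$, and $m_\nu\ge n_\nu+\nu$, for which the conclusion
fails. Here and below $E_n$ and $d_n$ refer to $G_\nu$. Decreasing $n_\nu$,
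we may assume that $\epsilon_\nu:=d_{n_\nu}\le d_j$ for $0\le j\le n_\nu$.
Composing $G_\nu$ with an automorphism of $D$, we may assume that
$$
0\in E_{n_\nu+L},\qquad\epsilon_\nu\zeta_\nu\notin E_{n_\nu}\quad
\text{for some }|\zeta_\nu|<2.
$$
We have $n_\nu\to\infty$. Otherwise, along a subsequence, the maps
$f^jG_\nu$ with $0\le j\le n_\nu$ would be uniformly bounded, hence
equicontinuous at $0$. This is incompatible with \eqref{gap}.

For $0\le j\le n_\nu$, a point at distance less than $\epsilon_\nu$ from
$E_{j+L}$ lies in $E_j$. Subdividing a geodesic, we see that a point at
distance less than $(s+1)\epsilon_\nu$ from $0$ lies in $E_{n_\nu-sL}$,
provided $sL\le n_\nu$. Put
$\Psi_\nu(\zeta)=f^{n_\nu}G_\nu(\epsilon_\nu\zeta)$. For each fixed
$s\in\NN$ and all large $\nu$ we obtain
\begin{equation}\label{linear}
\|f^{-i}\Psi_\nu(\zeta)\|\le R\qquad\text{for }|\zeta|\le s,\quad
sL\le i\le n_\nu.
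\end{equation}
In particular $\Psi_\nu(D_s)\subset f^{sL}(\Delta_R)$. So a subsequence
converges to an entire map $\Psi$ with $\|f^{-i}\Psi(\zeta)\|\le R$ for
$i\ge L(1+|\zeta|)$.

By \eqref{linear} with $s=2$, there is an $i$ with $0\le i<2L$ and
$\|f^{-i}\Psi_\nu(\zeta_\nu)\|>R$. On the other hand
$\|f^{-i}\Psi_\nu(0)\|<R-1$ by \eqref{gap}. Hence $\Psi$ is nonconstant.
After a translation of the variable it belongs to $\F_{R'}(f)$ for some
$R'$.

Take $p$ and $\gamma$ from the definition of $\OO(R',U)$. Then $\Psi$
crosses $W^s(p)$, and the inclination lemma gives
$f^{m_\nu-n_\nu}\circ\Psi_\nu\circ\sigma_\nu\to\gamma$ near $0$. For large
$\nu$ these curves cross $W^s(p)$ at parameters tending to $0$, and their
Taylor series at those parameters lie in $U$. They are reparametrized
pieces of $f^{m_\nu}G_\nu$, so we have a contradiction.
\end{proof}

Call a parameter $a$ of a holomorphic curve $\Phi$ \emph{active} for $f$ if
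$\Phi(a)\in K_f$, but the sequence $(f^n\Phi)_{n\ge0}$ is not uniformly
bounded on any neighborhood of $a$. A parameter where $\Phi$ crosses the
stable manifold of a saddle is active, since there
$\|(f^n\Phi)'(a)\|\to\infty$.

\begin{theorem}\label{montel}
Let $f\in\V$, and let $\Phi:D\to\CC^k$ be a holomorphic map with an active
parameter. Then every nonempty open set meets $f^n\Phi(D)$ for all large
$n$, and $\Phi(D)$ contains a point whose forward orbit is dense.
\end{theorem}

\begin{proof}
Let $a$ be active and let $V\subset\CC^k$ be open and nonempty. Choose
$R,L$ as in \eqref{iso} with $\|f^n\Phi(a)\|<R-1$ for $n\ge0$. For all
small $\rho>0$, Lemma \ref{rescale} applies to
$G(\zeta)=\Phi(a+\rho\zeta)$, with $U$ the set of series whose constant
term lies in $V$. The origin belongs to every $E_n$. Since $a$ is active,
some point within distance $\delta$ of $0$ lies outside some $E_n$, so
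$d_n<\delta$. Hence for every large $m$ there is an active parameter $a'$
with $|a'-a|<\rho$ and $f^m\Phi(a')\in V$. This proves the first claim.

Let $V_1,V_2,\dots$ be a basis of open sets of $\CC^k$. Repeating the
argument, we find nested closed discs $B_i\subset D$ with active centers,
and times $m_i$ with $f^{m_i}\Phi(B_i)\subset V_i$. The image of a point of
$\bigcap B_i$ has a dense forward orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every $f\in\V$ has a saddle. Let $\Phi:\CC\to K_f$ be an entire curve and
let $U\subset J$ be open and nonempty. We must show that $\Phi$ has a jet
in $U$.

Put $F_n=f^n\Phi$. No point of $K_f$ has a dense orbit, so by Theorem
\ref{montel} no parameter is active. Thus $(F_n)_{n\ge0}$ is locally
uniformly bounded, and hence equicontinuous on compact sets.

Choose $R,L$ as in \eqref{iso} with $\|F_n(0)\|<R-1$ for $n\ge0$. The
function $\omega(\zeta)=\limsup\|F_n(\zeta)\|$ is continuous, and by
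\eqref{iso} it takes no value in $(R-1,R)$. So $\omega\le R-1$ on $\CC$. By
equicontinuity, on any compact set we have $\|F_n\|\le R$ for all large
$n$. By \eqref{iso} we then have $\|F_n\|<R-1$ there for all large $n$.

Let $\delta$ and $N$ be given by Lemma \ref{rescale} for the map $f^{-1}$.
By Liouville's theorem there is a $\zeta_0$ with $\|F_N(\zeta_0)\|>R$.
Choose $\rho$ so large that $\zeta_0/\rho$ is at Poincar\'e distance less
than $\delta$ from $0$. Then choose $m>N$ so that $\|F_n\|<R-1$ on
$\overline D_\rho$ for all $n\ge m-L$.

We apply the lemma to $G(\zeta)=F_m(\rho\zeta)$, for which
$f^{-j}G(\zeta)=F_{m-j}(\rho\zeta)$. We have
$0\in E_m\subset E_{m-N+L}$ and $\zeta_0/\rho\notin E_{m-N}$, so
$d_{m-N}<\delta$. Therefore $f^{-m}G(\zeta)=\Phi(\rho\zeta)$ has a jet in
$U$.
\end{proof}

\begin{corollary}
For $f\in\V$ each of the following manifolds is dense in $\CC^k$, provided
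it has positive dimension:

(a) the stable and strong stable manifolds of any periodic point,

(b) the stable manifold of any point of a compact hyperbolic set,

(c) the stable manifold of almost every point, for any invariant
probability measure with compact support.

\noindent The same holds for unstable manifolds.
\end{corollary}

\begin{proof}
These manifolds lie in $K_f$. They are biholomorphic to Euclidean spaces by
\cite{rr}, \cite{bv} and \cite{jv} respectively, so they contain entire
curves. For the last statement use that $f^{-1}\in\V$.
\end{proof}

\begin{remark}
Entire curves cannot be replaced by unbounded discs in Theorem \ref{main}.
Let $\Phi$ be an entire curve in $K_f$ with first coordinate $\Phi_1$. The
universal cover of a component of $\{|\Phi_1|>1\}$ gives an unbounded
holomorphic disc in $K_f$ that is not dense.
\end{remark}

\section{Unbounded Orbits in $\CC^2$}

In dimension two we can make a statement about all entire curves, with no
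assumption on their orbits.

\begin{theorem}\label{plane}
There is a dense $G_\delta$-set $\mathcal S\subset\Aut(\CC^2)$ such that
for $f\in\mathcal S$, every entire curve that is not dense in $\CC^2$
contains both a point with bounded forward orbit and a point with dense
forward orbit.
\end{theorem}

\begin{proof}
Fix $j\in\NN$ and a nonempty open set $V\subset\CC^2$. Call an entire curve
$\Phi$ \emph{normalized} if $\Phi(D)\subset\Delta_j$ and
$\|\Phi'(0)\|\ge1/j$. We claim that for an open and dense set of maps,
every normalized curve meets $V$ or has an active parameter. After a
translation of the variable, any entire curve is normalized for some $j$.
So the theorem follows from the claim and Theorem \ref{montel}, by
intersecting $\V$ with these sets for all $j$ and all $V$ in a countable
basis.

Let $f$ be generic in the sense of (F4), and let $Q\supset\Delta_j$ be a
closed bidisc centered at $0$ whose interior meets $V$. We will find an
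open set of maps, arbitrarily close to $f$ on $Q$, with the claimed
property. Take $x\in V\cap Q$ outside $K_f$, and let $x^+=f^b(x)$ be its
first iterate outside $Q$.

\emph{Step 1: making $V$ escape before the curves do.} By Bloch's theorem,
one coordinate of a normalized curve maps $D$ onto a set containing a disc
whose radius depends only on $j$. Hence there is a finite union $Y$ of
horizontal and vertical lines that meets $\Phi(D)$ for every normalized
$\Phi$. We can choose the lines so that the analytic curve
$Y'=\bigcup_{i=0}^{b+2}f^i(Y)$ misses $x^+$.

Let $Q'$ be a closed bidisc whose interior contains $f^i(Q)$ for
$0\le i\le b+2$. The set $A=Q\cup(Y'\cap Q')$ is polynomially convex.
Indeed, a point $z\in Q'\setminus A$ is separated from $A$ by $hq^n$ for
large $n$, where $h$ is an entire function defining $Y'$, and $q$ is a
linear function with $q(z)=1>\max_Q|q|$.

Pick $x'\notin Q'\cup f(A)$. Applying (F3) to a small polynomially convex
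neighborhood of $A$, we get a map $\phi$ close to the identity there, with
$\phi(x^+)=f^{-1}(x')$. If the approximation is good, then $f_1=f\circ\phi$
has two properties. First, $f_1^i(Y\cap\Delta_j)$ lies in the interior of
$Q'$ for $0\le i\le b+2$. Second, some point of $V$ near $x$ stays in the
interior of $Q'$ up to time $b$, when it is at $x^+$, and is then mapped to
$x'$. Hence there is a neighborhood $V'$ of $x'$ such that
\begin{equation}\label{race}
g^{b+2}(Y\cap\Delta_j)\subset Q',\qquad V'\subset g^{b+1}(V)
\end{equation}
for all $g$ close enough to $f_1$ on $Q'$.

\emph{Step 2: horizontal and vertical obstacles.} After conjugating by a
dilation we may assume that $Q'$, $f_1(Q')$ and $V'$ lie in $\Delta_1$. We
use coordinates $(z,w)$. Choose ten closed bidiscs
$P_4,\dots,P_{13}\subset V'$, with centers $(z_i,w_i)$ and small radius
$t$, that form a separated family together with $Q'$. Choose $M>2/t^2$ so
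large that
$$
c:=\log(M/2)-\tfrac12\log(2M)>2\log131.
$$
For $i=1,2,3$ put $P_i=\{|z-10i|\le2,\ |w|\le2M\}$. Define
\begin{align*}
\alpha_i(z,w)&=\bigl(M(z-10i),\ 10i+w/M\bigr), &&1\le i\le3,\\
\alpha_i(z,w)&=\bigl(2M(z-z_i)/t,\ 10i+t(w-w_i)/(2M)\bigr), &&4\le i\le13.
\end{align*}
The families $Q',P_1,\dots,P_{13}$ and
$f_1(Q'),\alpha_1(P_1),\dots,\alpha_{13}(P_{13})$ are separated. By Lemma
\ref{glue} there is a nonempty open set of maps $g$ that are as close as we
like to $f_1$ near $Q'$ and to $\alpha_i$ near $P_i$. Fix such a $g$.

By \eqref{race}, the set $g^{b+2}(V)$ contains
$$
T=\bigcup_{i=4}^{13}\{|z|\le M,\ |w-10i|\le M^{-2}\}.
$$
On $P_1\cup P_2\cup P_3$ the map $g$ is a small perturbation of an affine
horseshoe. For each sequence $\tau=(\tau_n)_{n\ge0}$ in $\{1,2,3\}$,
consider the points of $\Delta_M$ whose $n$-th iterate lies in $P_{\tau_n}$
for all $n\ge0$. By the usual graph transform they form a holomorphic graph
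$z=h_\tau(w)$ over $|w|\le M$. This graph depends continuously on $\tau$,
and $|h_\tau-10\tau_0|\le1$. Let $\Lambda\subset K_g$ be the union of these
graphs. With $\mu$ the uniform Bernoulli measure, put
$$
u=\frac1{10}\sum_{i=4}^{13}\log|w-10i|,\qquad
v=\int\log|z-h_\tau(w)|\,d\mu(\tau).
$$
In the interior of $\Delta_M$ these functions are pluriharmonic outside $T$
and $\Lambda$ respectively. At most one term of $u$ is negative, so
$u\ge-\frac15\log M$ on $\Delta_M\setminus T$.

To bound $v$ from below, note that $g$ is $2M$-Lipschitz on each of
$P_1,P_2,P_3$, and that these sets are at distance at least $6$ from each
other. So if $\tau$ and $\tau'$ first differ at the index $n$, then
$|h_\tau-h_{\tau'}|\ge6(2M)^{-n}$. For fixed $(z,w)$, all $\tau$ with
$|z-h_\tau(w)|<(2M)^{-n}$ therefore share their first $n+1$ symbols. It
follows that
$$
v\ge-\log(2M)\sum_{n\ge0}3^{-n-1}=-\tfrac12\log(2M).
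$$
We also have $u\ge\log(M/2)$ where $|w|\ge M-1$, and $v\ge\log(M/2)$ where
$|z|\ge M-1$. Thus $u$ and $v$ are bounded on $\Delta_M\setminus T$, and on
this set $u+v\ge c$ near $\partial\Delta_M$. On $\Delta_1$ both $u$ and $v$
are at most $\log131$.

\emph{Step 3: the minimum principle.} Suppose that a normalized curve
$\Phi$ misses $V$ and has no active parameter for $g$. Then
$\Gamma=g^{b+2}\Phi$ misses $T$ and has no active parameter. By
\eqref{race} we have $\Gamma(\zeta_0)\in\Delta_1$ for some $\zeta_0$. Let
$\Omega$ be the component of $\{\|\Gamma\|<M\}$ containing $\zeta_0$. By
Liouville's theorem $\Omega\ne\CC$.

If $\Gamma(\Omega)$ misses $\Lambda$, put $H=(u+v)\circ\Gamma$. Otherwise
$\Gamma(\zeta)$ lies on some graph $z=h_\tau(w)$, with $\zeta\in\Omega$.
For each $n$, its $n$-th iterate is at distance at least $1$ from
$\partial P_{\tau_n}$. Since $\zeta$ is not active, the maps $g^n\Gamma$
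are equicontinuous at $\zeta$, and so nearby parameters have the same
itinerary $\tau$. By the identity principle all of $\Gamma(\Omega)$ lies on
this graph. Then $|w\circ\Gamma|\to M$ at $\partial\Omega$, and we put
$H=u\circ\Gamma$.

In both cases $H$ is bounded and harmonic on $\Omega$, satisfies $H\ge c$
near each point of $\partial\Omega$, and has $H(\zeta_0)<c$. Extending
$\max(c-H,0)$ by zero gives a bounded nonconstant subharmonic function on
$\CC$. This is impossible, and the claim follows.
\end{proof}

\begin{corollary}
Let $f\in\mathcal S$ and let $x\in\CC^2$ be any point. Then every entire
curve in the stable set $\{z\mid\|f^n(z)-f^n(x)\|\to0\}$ is dense in
$\CC^2$. So is every entire curve whose points escape to infinity, and
every entire curve that is invariant under $f$.
\end{corollary}

\begin{proof}
In the first two cases either all orbits on the curve are bounded or none
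is. An invariant curve that contains a point with dense orbit is itself
dense.
\end{proof}

\begin{remark}
We do not know whether Theorem \ref{plane} holds for $k\ge3$; the proof
uses that the boundary of a bidisc has only two faces. Nor do we know
whether Theorem \ref{main} extends to the Stein manifolds considered in
\cite{al2}, since Proposition \ref{isolation} relies on polynomial shears.
\end{remark}

\end{document}
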